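\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{The smallest correction to bimaximal mixing and the neutrino mass hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quark-lepton complementarity (QLC) suggests that the neutrino mass matrix is a bimaximal matrix plus a correction. We determine the smallest such correction in the operator norm, without any expansion, for complex matrices and with the $\mu$--$\tau$ rotation of the charged leptons left free. For either ordering and any mass scale, its minimum over the Majorana phases is exactly half the gap of an avoided level crossing. This minimum is the same for bimaximal, tribimaximal, golden ratio and hexagonal mixing. If the lightest neutrino is massless then, for every value of the phases, the QLC shift of the solar angle adds nothing to the size of the correction that $\theta_{13}$ already requires. That size is 13.7--15.8\% of the largest mass for a normal hierarchy and 14.6--14.9\% for an inverted one. We also solve the case $\theta_{13}=0$ in closed form. There the correction needed for an inverted hierarchy with opposite CP parities is about fifty times smaller than the QLC term of Ferrandis and Pakvasa.
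\end{abstract}
\maketitle

\section{Introduction}

JUNO has made the solar mixing angle a precision observable \cite{JUNO}. A recent global fit \cite{nufit} gives, with little dependence on the mass ordering,
\begin{align}
s_{12}^2&=0.304\pm0.0055,\nonumber\\
s_{13}^2&=0.0224\pm0.0006,\nonumber\\
\Delta m^2_{21}&=(7.45\pm0.07)\times10^{-5}~{\rm eV}^2,\nonumber\\
\Delta m^2_{\rm atm}&=(2.52\pm0.02)\times10^{-3}~{\rm eV}^2,
\label{data}
\end{align}
and a nearly maximal $\theta_{23}$. Here $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and $\Delta m^2_{\rm atm}$ is the largest splitting. We use the central values for numerical illustration. The proofs need only the ranges
\begin{gather}
0.28\le s_{12}^2\le0.33,\qquad 0.020\le s_{13}^2\le0.025,\nonumber\\
0<R\equiv\Delta m^2_{21}/\Delta m^2_{\rm atm}\le0.032,
\label{box}
\end{gather}
which contain the $3\sigma$ intervals.

The solar angle falls short of $45^\circ$ by roughly the Cabibbo angle, $\theta_C=13.0^\circ$. This approximate QLC relation \cite{QLC} motivates bimaximal mixing \cite{BM} as a starting point. Ferrandis and Pakvasa \cite{FP} computed the corresponding correction to the bimaximal mass matrix. They took $\theta_{13}=0$, used real matrices and worked to first order in $\lambda_\nu=\pi/4-\theta_{12}$. Their general QLC term has norm $\lambda_\nu|m_2\mp m_1|$, with the lower sign for opposite CP parities. It thus depends strongly on the spectrum. Partly for this reason they singled out the inverted hierarchy with opposite parities, where it far exceeds the term responsible for $\Delta m^2_{21}$.

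The closest later work is that of Liao, Marfatia and Whisnant \cite{LMW1}. They included $\theta_{13}$ and searched numerically, over CP conserving phases, for the smallest root mean square correction. They found that it depends only weakly on the unperturbed solar angle, and explained this by degenerate perturbation theory. That qualitative observation is theirs. Perturbative formulas for complex corrections followed in Ref.~\cite{LMW2}. To our knowledge, neither an exact minimum nor a sharp bound valid for all phases has been given.

To state the problem, let $M$ be the Majorana mass matrix in the charged lepton mass basis, and let $e=(1,0,0)^T$. We write $M(v,w)=v^TMw$ and call an orthonormal basis a frame. A symmetric matrix $M_0$ has the {\it pattern} $\theta_0$ if this bilinear form is diagonal in a frame $(v^{(1)},v^{(2)},n)$ with
\begin{equation}
|e^\dagger v^{(1)}|=\cos\theta_0,\quad |e^\dagger v^{(2)}|=\sin\theta_0,\quad e^\dagger n=0 .
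\label{pattern}
\end{equation}
The diagonal entries are arbitrary complex numbers. The bimaximal pattern has $\theta_0=45^\circ$. The tribimaximal, golden ratio and hexagonal patterns have $35.3^\circ$, $31.7^\circ$ and $30^\circ$. The definition allows all rephasings and a $\mu$--$\tau$ rotation of the charged leptons. Our lower bounds remain true if that rotation is forbidden, but the equalities at $\theta_{13}\neq0$ use it.

The smallest correction is
\begin{equation}
d(\theta_0)=\min_{M_0}\|M-M_0\|,\qquad d\equiv d(45^\circ).
\end{equation}
The norm is the largest singular value, so $\|M\|$ is the largest neutrino mass. We obtain three exact results.

(i) For $\theta_{13}=0$, any masses and any phases, $d$ is given by Eq.~(\ref{res1}).

(ii) For the measured angles, a massless lightest neutrino and any phases, $d$ equals the smallest correction needed for $\theta_{13}$ alone.

(iii) For the measured angles, any mass scale and any $\theta_0\in[30^\circ,45^\circ]$, the minimum of $d(\theta_0)$ over the Majorana phases is half the level crossing gap $\Gamma$ defined in Sec.~\ref{crossing}.

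In Sec.~\ref{lep} we bound the help available from charged lepton mixing. In Sec.~\ref{corr} we derive (i)--(iii) and extend (iii) to Dirac neutrinos. In Sec.~\ref{rge} we include radiative corrections, and in Sec.~\ref{concl} we collect our conclusions.

\section{Small charged lepton mixing cannot replace the correction\label{lep}}

Let $U^TMU={\rm diag}(m_1,m_2,m_3)$ with $m_i\ge0$, and let $\nu_i$ be the columns of the mixing matrix $U$. For a vector $v$ we put $v_i=\nu_i^\dagger v$, so that $M(v,w)=\sum_im_iv_iw_i$. The moduli $|e_i|$ form the vector
\begin{equation}
u=(c_{13}c_{12},\,c_{13}s_{12},\,s_{13})^T .
\end{equation}
Let $D$ be the largest mass minus the smallest, and define
\begin{equation}
\gamma=(m_2-m_1)/D,\qquad G=(1-\gamma)D .
\end{equation}
Thus $G$ is the distance from $m_3$ to the nearest other mass. For normal and inverted ordering respectively,
\begin{align}
\gamma^2&=R\,\frac{(m_2-m_1)(m_3+m_1)}{(m_2+m_1)(m_3-m_1)}\le R,\nonumber\\
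\gamma&=R\,\frac{m_2+m_3}{m_2+m_1}\le R .
\end{align}
In both cases $\gamma<0.18$.

Suppose that $M_0$ is diagonal in a frame containing $v$. In that frame, the off-diagonal part of the $v$ column of $M-M_0$ does not depend on $M_0$. Its length gives
\begin{equation}
\|M-M_0\|\ge r(v)\equiv\sqrt{\|Mv\|^2-|M(v,v)|^2}.
\label{resid}
\end{equation}
Equivalently, $r(v)=\min_h\|Mv-hv^*\|$. Since $|M(v,v)|\le\sum_im_i|v_i|^2$, we have
\begin{align}
r(v)^2&\ge\sigma(v)^2\equiv\sum_{i<j}(m_i-m_j)^2|v_i|^2|v_j|^2\nonumber\\
&\ge G^2\sin^2\beta\cos^2\beta,\qquad\cos\beta\equiv|v_3| .
\label{var}
\end{align}
Here $\sigma^2$ is the variance of the masses with weights $|v_i|^2$. The last bound is of the Davis--Kahan type \cite{DK}. We will use two further facts repeatedly. Every frame has a member with $|v_3|^2\ge1/3$, that is, with $\beta<54.8^\circ$. Also, the angle $\arccos|v^\dagger w|$ between unit vectors obeys the triangle inequality.

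For this section only, let charged lepton mixing displace $e$ by an angle $\theta_e$ from its bimaximal position $(v^{(1)}+v^{(2)})/\sqrt2$. If the neutrino mass matrix is uncorrected, the frame consists of the $\nu_i$, and therefore
\begin{equation}
\cos\theta_e\le\frac{u_1+u_2}{\sqrt2}=c_{13}\cos(45^\circ-\theta_{12}).
\end{equation}
The data require $\theta_e\ge14.4^\circ\pm0.3^\circ$, which exceeds $\theta_C$. This elementary inequality expresses a tension familiar from mixing sum rules \cite{sumrule}.

Now allow a correction, and put $|e^\dagger n|=\sin\theta'$. Assume $\theta'<\theta_{13}$ and $\theta_e\le25^\circ$. The vector $n$ has $\beta\ge\theta_{13}-\theta'$. The other two have $\beta\ge45^\circ-\theta_e-\theta_{13}>\theta_{13}$. Applying Eq.~(\ref{var}) to the member with $\beta<54.8^\circ$, we find
\begin{equation}
\|M-M_0\|\ge\tfrac12G\sin2(\theta_{13}-\theta').
\end{equation}
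A 1--2 rotation of the Georgi--Jarlskog size $\theta_e=\theta_C/3$ \cite{GJ,FP} has $\sin\theta'=\sin\theta_e/\sqrt2$. With a massless lightest neutrino, the correction must then exceed 7.9\% of $\|M\|$ for a normal hierarchy and 9.4\% for an inverted one. We now set $\theta_e=0$, as in Ref.~\cite{FP}, and find the exact minimum.

\section{Minimally corrected bimaximal mass matrices\label{corr}}

We first solve the problem in a fixed frame ${\cal F}$. Let $x\ge y\ge z$ be the moduli of the three off-diagonal elements of $M$ in ${\cal F}$. The distance from $M$ to the matrices diagonal in ${\cal F}$ is
\begin{equation}
d_{\cal F}=
\begin{cases}
\sqrt{x^2+y^2}, & z\sqrt{x^2+y^2}\le xy,\\[2pt]
\frac12\left(\frac{xy}{z}+\frac{yz}{x}+\frac{zx}{y}\right), & \text{otherwise}.
\end{cases}
\label{frame}
\end{equation}
The Hermitian $3\times3$ version of this problem is treated in Ref.~\cite{minimal}, and the first case is a norm preserving completion \cite{DKW}. We give a direct proof for complex symmetric matrices.

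Three rephasings make the three off-diagonal elements nonnegative. We label the frame so that the 13, 23 and 12 elements are $x$, $y$ and $z$. The third column shows that $d_{\cal F}\ge r=\sqrt{x^2+y^2}$, and we may assume $r>0$. Put $\hat w=(x,y,0)^T/r$, $p=(-y,x,0)^T/r$ and $n=(0,0,1)^T$. The matrix
\begin{equation}
E(\zeta)=r(\hat wn^T+n\hat w^T)-\zeta pp^T
\label{E}
\end{equation}
has eigenvalues $r,-r,-\zeta$ and off-diagonal elements $x$, $y$, $\zeta xy/r^2$. If $zr\le xy$, the last of these equals $z$ for some $\zeta\in[0,r]$. This proves the first case.

In the second case, call the claimed value $k$. Define a positive unit vector $q$ by
\[
2k\,(q_1^2,q_2^2,q_3^2)=xyz\,(y^{-2},x^{-2},z^{-2}).
\]
The matrix $E=k(2qq^T-1)$ has norm $k$ and the required off-diagonal elements. Since $z^{-2}<x^{-2}+y^{-2}$, the $q_i^2$ are the sides of a triangle. Hence there is a complex vector $q'\perp q$ with $|q'_i|=q_i$. Any $E'$ that differs from $E$ only on the diagonal satisfies $q^\dagger E'q-q'^\dagger E'q'=2k$. Therefore $\|E'\|\ge k$, which completes the proof.

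We must next vary the frame. Let ${\cal N}$ be the set of unit vectors $n\perp e$ with $|n_3|^2\ge1/3$, and define
\begin{equation}
\rho=\min_{n\in{\cal N}}r(n).
\label{rho}
\end{equation}
By Eq.~(\ref{resid}), and by Eq.~(\ref{E}) with $\zeta=0$, this is the smallest correction that makes a vector of ${\cal N}$ a mass eigenstate. It is the cost of $\theta_{13}$ alone, with no condition on the unperturbed solar angle.

For $30^\circ\le\theta_0\le45^\circ$, both $v^{(1)}$ and $v^{(2)}$ lie within $60^\circ$ of $e$. Since $\theta_{13}<9.1^\circ$, both have $\beta>20.9^\circ$. If one of them has $\beta<54.8^\circ$, Eq.~(\ref{var}) gives $r>0.33G$. Otherwise $n\in{\cal N}$. Hence
\begin{equation}
d(\theta_0)\ge\min(\rho,\,0.33G).
\label{lower}
\end{equation}

Every $n\perp e$ has $\beta\ge\theta_{13}$, which bounds $\rho$ from below. For an upper bound, write $e=c_{13}\hat e+e_3\nu_3$ and take $n_0=c_{13}\nu_3-e_3^*\hat e\in{\cal N}$. Using $r(n_0)\le\|Mn_0-m_3n_0^*\|$, we obtain
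\begin{align}
\rho&\ge Gs_{13}c_{13}\ge0.14\,G,\nonumber\\
\rho&\le s_{13}\sqrt{c_{12}^2(m_3+m_1)^2+s_{12}^2(m_3+m_2)^2}.
\label{rhobounds}
\end{align}

In all the applications below the minimizing $n$ has $|n_3|^2>0.9$, so it is interior to ${\cal N}$. Complete it to a frame $(e,f,n)$. After rephasing these three vectors, $M$ takes the form
\begin{equation}
\begin{bmatrix}a&b&w_e\\ b&c&w_f\\ w_e&w_f&h\end{bmatrix},\qquad a,c,h\ge0,
\label{block}
\end{equation}
with $\rho^2=|w_e|^2+|w_f|^2$. Under $n\to n+tf$, $f\to f-t^*n$, the first order changes are $\delta w_e=tb$ and $\delta w_f=tc-t^*h$. Stationarity for all complex $t$ gives
\begin{equation}
hw_f-cw_f^*=bw_e^* .
\label{stat}
\end{equation}

The vectors $v_\pm=(e\pm f)/\sqrt2$ and $n$ form a bimaximal frame. Its off-diagonal elements are $w_\pm=(w_e\pm w_f)/\sqrt2$ and $(a-c)/2$. By Eqs.~(\ref{frame}) and (\ref{lower}), we have $d=\rho$ whenever $\rho\le0.33G$ and
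\begin{equation}
|a-c|\,\rho\le2|w_+w_-|=|w_e^2-w_f^2| .
\label{crit}
\end{equation}
We verify this criterion below, after treating the limit studied in Ref.~\cite{FP}. Table~\ref{tab} collects the numerical values.

\begin{table*}
\begin{tabular}{|l|c|c|c|}
\hline
Spectrum & QLC term of Ref.~\cite{FP} & $d$ at $\theta_{13}=0$ & $d$ at the measured $\theta_{13}$\\
\hline\hline
normal hierarchy & 0.035 & 0.034 & 0.137--0.158\\
inverted hierarchy, same CP parities & 0.0030 & 0.0029 & 0.146--0.149\\
inverted hierarchy, opposite CP parities & 0.40 & 0.0074 & 0.146--0.149\\
\hline
\end{tabular}
\caption{Norms of corrections to a bimaximal matrix, in units of the largest mass, for a massless lightest neutrino and the central values in Eq.~(\ref{data}). The intervals in the last column hold for all phases, including CP violating ones.}
\label{tab}
\end{table*}

\subsection{The case $\theta_{13}=0$}

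Let $f_0$ be a unit vector orthogonal to $e$ and $\nu_3$. Then
\begin{align*}
m_{ee}&\equiv|M(e,e)|=|m_1e_1^2+m_2e_2^2|,\\
m_{f\!f}&\equiv|M(f_0,f_0)|=|m_1e_2^2+m_2e_1^2|.
\end{align*}
These satisfy $m_{f\!f}^2-m_{ee}^2=\Delta m^2_{21}\cos2\theta_{12}$ and $m_{f\!f}-m_{ee}\le m_2-m_1$. For a suitable phase of $f_0$, the frame formed by $(e\pm f_0)/\sqrt2$ and $\nu_3$ has
\[
d_{\cal F}=z_0\equiv\tfrac12(m_{f\!f}-m_{ee})<0.11G .
\]

Suppose that another bimaximal frame had $d_{\cal F}<z_0$. Up to phases it consists of $(e\pm f)/\sqrt2$ and $n$. The argument for Eq.~(\ref{lower}) gives $n\in{\cal N}$. With $r=r(n)$, Eq.~(\ref{var}) then gives $\cos^2\beta>1/2$ and $\tan\beta\le2r/G$.

Both $(f,n)$ and $(f_0,\nu_3)$ span the plane orthogonal to $e$. With suitable phases,
\[
f=f_0\cos\beta-\nu_3\sin\beta,\qquad f_0=f\cos\beta+n\sin\beta .
\]
Evaluating $M(f,f_0)$ in the two ways yields
\[
|M(f,f)|\ge m_{f\!f}-r\tan\beta .
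\]
The element joining the two solar vectors therefore has modulus $z\ge z_0-r^2/G$. One of the two solar columns has squared off-diagonal length at least $z^2+r^2/2$, so
\[
d_{\cal F}^2\ge z_0^2+r^2\left(\tfrac12-2z_0/G\right)\ge z_0^2 .
\]
This is a contradiction. For all masses and phases we thus have
\begin{equation}
d=\tfrac12\left[\sqrt{m_{ee}^2+\Delta m^2_{21}\cos2\theta_{12}}-m_{ee}\right].
\label{res1}
\end{equation}
In particular $d\le(m_2-m_1)/2$. If $\theta_{23}=45^\circ$, the optimum needs no $\mu$--$\tau$ rotation.

For an inverted hierarchy with opposite parities, Eq.~(\ref{res1}) is about fifty times smaller than the QLC term of Ref.~\cite{FP}. To see why, note that the leading and QLC terms given there add up to
\begin{equation}
m_1\begin{bmatrix}2\lambda_\nu&\frac1{\sqrt2}&\frac1{\sqrt2}\\ \frac1{\sqrt2}&-\lambda_\nu&-\lambda_\nu\\ \frac1{\sqrt2}&-\lambda_\nu&-\lambda_\nu\end{bmatrix}.
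\end{equation}
After the rephasing $e\to ie$, this $\mu$--$\tau$ symmetric matrix obeys $M_{ee}=M_{\mu\mu}+M_{\mu\tau}$. It is therefore itself exactly bimaximal. This is possible because two of its masses are equal, so its mixing matrix is not unique \cite{BRS}. The large term correctly measures the departure from the particular matrix with $\lambda_\nu=0$. The observable solar angle, however, is selected by the small term that splits the masses.

\subsection{Normal hierarchy case\label{NH}}

We return to the ranges (\ref{box}) and take $m_1=0$, in units where $m_3=1$. Then $m_2=\gamma$ and $G\ge0.82$. Equation~(\ref{rhobounds}) gives
\begin{equation}
0.114\le\rho\le0.169<0.33G .
\label{rhorange}
\end{equation}
Let $S=\sin^2\beta$ for the minimizing $n$. Equation~(\ref{var}) reads $S(1-S)\le\rho^2/0.82^2$, with $S\le2/3$. Consequently
\begin{equation}
S\le0.045,\qquad S\le1.56\rho^2 .
\label{S}
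\end{equation}

Completeness of the frame gives $|f_3|^2=S-s_{13}^2$ and $|f_2|^2\le1-u_2^2$. From $M(v,w)=\gamma v_2w_2+v_3w_3$ we obtain, for all phases,
\begin{align}
&|a-\gamma u_2^2|\le s_{13}^2,\nonumber\\
&c\le\gamma(1-u_2^2)+S-s_{13}^2\le0.205,\nonumber\\
&|b|\le(\gamma+S)/2\le0.113,\nonumber\\
&h\ge1-(1+\gamma)S\ge0.946 .
\label{est}
\end{align}
Here $0.273\le u_2^2\le0.324$. Thus $c-a\le\gamma(1-2u_2^2)+S\le0.082+S$, while $a-c\le a\le0.059+S$. It follows that
\begin{equation}
|a-c|\le0.082+1.56\rho^2\le0.9\rho .
\label{ac}
\end{equation}
By convexity, the last step need only be checked at the two ends of the range (\ref{rhorange}).

Equation~(\ref{stat}) gives $(h-c)|w_f|\le|b||w_e|$. Hence
\begin{equation}
|w_f|\le0.153|w_e|,\qquad |w_e^2-w_f^2|\ge0.95\rho^2 .
\label{wf}
\end{equation}
Equations~(\ref{ac}) and (\ref{wf}) imply the criterion (\ref{crit}). Therefore $d=\rho$ for all phases.

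\subsection{Inverted hierarchy case with arbitrary CP phases}

Take $m_3=0$ and $m_2=1$, so that $G=m_1>0.983$. Equations~(\ref{rhobounds}) and (\ref{var}) give
\begin{equation}
0.137\le\rho\le0.159<0.33G,\qquad h\le S\le0.027 .
\end{equation}
Let $\ell_1\le\ell_2\le1$ be the singular values of the upper $2\times2$ block of Eq.~(\ref{block}). The determinant of that block is a cofactor of $M$. In the mass basis the adjugate of $M$ is ${\rm diag}(0,0,m_1)$, so
\[
\ell_1\ge\ell_1\ell_2=m_1(1-S)>0.956 .
\]
Moreover,
\[
(\ell_2-\ell_1)^2=a^2+c^2+2|b|^2-2|ac-b^2|\ge(a-c)^2 .
\]
Hence $|a-c|\le0.044$.

In the basis $v_\pm$, the columns of the block have lengths between $\ell_1$ and $\ell_2$, and the off-diagonal element has modulus at most 0.022. The diagonal elements $(a+c)/2\pm b$ therefore have moduli between 0.955 and 1. It follows that $0.93\le|c\pm b|\le1.03$.

Equation~(\ref{stat}) can be rewritten as
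\[
hw_+-(c+b)w_+^*=hw_--(c-b)w_-^* .
\]
Taking moduli shows that $|w_+|$ and $|w_-|$ differ by a factor of at most $1.06/0.90<1.18$. Thus
\[
2|w_+w_-|/\rho\ge0.98\rho>0.13>|a-c| .
\]
The criterion (\ref{crit}) holds, and again $d=\rho$ for all phases. This completes the proof of (ii).

\subsection{Arbitrary mass scale\label{crossing}}

Consider the real symmetric matrices
\begin{equation}
A(V)={\rm diag}(m_1,m_2,m_3)+Vuu^T .
\end{equation}
Let $\Gamma$ be the minimum, over real $V$, of the distance between the two largest eigenvalues for normal ordering, or between the two smallest for inverted ordering. We will show that
\begin{equation}
\min_{\rm phases}d(\theta_0)=\frac{\Gamma}{2},\qquad30^\circ\le\theta_0\le45^\circ .
\label{res3}
\end{equation}
The minimum is attained when the $U_{ei}$ are relatively real, that is, when $|M_{ee}|$ is largest. The Majorana phases can arrange this for any value of the Dirac phase.

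Both orderings reduce to the same normalized problem. Put
\[
\hat A=\frac{A(0)-m_1}{D}\quad\text{or}\quad\hat A=\frac{m_2-A(0)}{D},
\]
for normal or inverted ordering respectively. Then $\hat A={\rm diag}(0,\gamma,1)$ or ${\rm diag}(\gamma,0,1)$. In units $D=1$ the variance $\sigma^2$ is unchanged, and $\Gamma$ is the least gap between the top two eigenvalues of $\hat A+Vuu^T$.

Let $\sigma_0=\min_{\cal N}\sigma(n)$. Since $\sigma$ depends only on the moduli $|n_i|$, this number does not depend on the phases, and we may compute it with $e=u$. The vector $n_0$ gives $\sigma_0\le\|(\hat A-1)n_0\|\le s_{13}$. Equation~(\ref{var}) then gives $S\le0.045$ for a minimizer. Minimizing such a residual is akin to finding the distance to uncontrollability in control theory \cite{Eising}.

We first show that $\Gamma\le2\sigma_0$. For a minimizer $n$, put
\[
h=n^\dagger\hat An,\quad w=(\hat A-h)n,\quad E=wn^\dagger+nw^\dagger .
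\]
Since $w\perp n$, we have $\|E\|=\|w\|=\sigma_0$. For every $V$, the Hermitian matrix $\hat A-E+Vuu^T$ has the eigenvector $n$, with eigenvalue $h\ge0.955$. Its remaining block, in the basis $(u,f)$, has an $f\!f$ element of at most $\gamma+S<h$. The condition that $h$ be an eigenvalue of this block is therefore linear in $V$ with nonzero slope, and has a solution. At that $V$ the top eigenvalue $h$ is double. By Weyl's inequality, restoring $E$ moves each eigenvalue by at most $\sigma_0$. The gap there is at most $2\sigma_0$.

Conversely, suppose that the gap at some $V$ is $2\eta\le2\sigma_0$. The real plane spanned by the top two eigenvectors contains a unit vector $n\perp u$. If $\bar h$ is the mean of the two eigenvalues, then
\[
\sigma(n)\le\|(\hat A+Vuu^T-\bar h)n\|=\eta .
\]
The top eigenvalue is at least $n_0^T\hat An_0\ge c_{13}^2$. Hence
\[
n_3^2+\gamma\ge n^T\hat An\ge c_{13}^2-2s_{13}>0.65 .
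\]
Thus $n\in{\cal N}$, which forces $\eta\ge\sigma_0$. We conclude that $\sigma_0=\Gamma/2$ and that the minimizer can be taken real.

For any phases $\rho\ge\sigma_0$, and $\sigma_0<0.33G$. Equation~(\ref{lower}) therefore gives $d(\theta_0)\ge\Gamma/2$.

It remains to attain this bound when $e=u$. A real frame that diagonalizes a matrix also diagonalizes its shifts by multiples of the identity. It is therefore enough to correct $\hat A$ using a real frame.

Regard $\hat A$ as a Majorana matrix. For real vectors $r=\sigma$, so its value of $\rho$ is $\sigma_0$, attained at the real minimizer, and Eq.~(\ref{block}) is real. The range (\ref{rhorange}) holds. For normal ordering all the estimates of Sec.~\ref{NH} apply unchanged. For inverted ordering, Eqs.~(\ref{S}) and (\ref{est}) hold with the index 2 replaced by 1. In that case $|a-c|\le\gamma+S\le0.032+S$, so Eqs.~(\ref{ac}) and (\ref{wf}) also hold.

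Write $(w_e,w_f)=\rho(\cos\psi,\sin\psi)$. Equation~(\ref{wf}) gives $\cos2\psi\ge0.95$ and $|\sin2\psi|\le0.3$. In the frame $(e,f,n)$, subtract the matrix $E(\zeta)$ of Eq.~(\ref{E}) with $r=\rho$ and $\hat w=(\cos\psi,\sin\psi,0)^T$. Its norm is $\rho$ for every $|\zeta|\le\rho$. The result has the eigenvector $n$, and its solar block is diagonalized by a rotation through $\theta_0$ whenever
\begin{align}
F(\zeta)={}&\pm(c-a+\zeta\cos2\psi)\sin2\theta_0\nonumber\\
&-|2b-\zeta\sin2\psi|\cos2\theta_0
\end{align}
vanishes. The upper sign refers to normal ordering and the lower to inverted ordering.

At $\zeta=(a-c)/\cos2\psi$ we have $F\le0$, and this point lies in $[-\rho,\rho]$ by Eq.~(\ref{ac}). We now show that $F(\pm\rho)>0$. For normal ordering, $f_2^2\ge1-u_2^2-S$ and $S\ge s_{13}^2$ give
\begin{align*}
c-a&=\gamma(f_2^2-u_2^2)+S-2s_{13}^2\\
&\ge\gamma c_{13}^2\cos2\theta_{12}-s_{13}^2 .
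\end{align*}
For inverted ordering, $u_1^2>1/2>f_1^2$ gives $a-c\ge2s_{13}^2-S\ge-0.005$, and $\gamma\le0.032$. In both cases $\pm(c-a)\ge0.33\gamma-0.025$. With $2|b|\le\gamma+1.56\rho^2$, we obtain
\begin{align*}
&\sqrt3\,[\pm(c-a)+0.95\rho]-(2|b|+0.3\rho)\\
&\qquad\ge1.34\rho-1.56\rho^2-0.044-0.43\gamma>0.01
\end{align*}
throughout the range (\ref{rhorange}). Since $\sin2\theta_0\ge\sqrt3\cos2\theta_0$, this gives $F(\pm\rho)>0$. By continuity $F$ has a zero with $|\zeta|\le\rho$. This proves Eq.~(\ref{res3}).

The gap is easy to evaluate accurately. Restoring units, define $D_i=|m_3-m_i|$ and
\begin{equation}
g=\left(c_{12}^2/D_1^2+s_{12}^2/D_2^2\right)^{-1/2}.
\end{equation}
Let $X^2=D_1^2|n_1|^2+D_2^2|n_2|^2$. Then $X\cos\beta\le\sigma(n)\le X$. Orthogonality to $u$ and the Cauchy--Schwarz inequality give $X\ge g\tan\theta_{13}\cos\beta$. Equality holds for the vector of ${\cal N}$ with $n_i\propto u_i/D_i^2$ for $i=1,2$. Using $\cos\beta\le c_{13}$ for that vector, we find
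\begin{equation}
(1-S)\,g\tan\theta_{13}\le\Gamma/2\le gs_{13},
\label{bracket}
\end{equation}
where $S$ belongs to the minimizer and obeys $S(1-S)\le(gs_{13}/G)^2$. In particular, $\Gamma/2$ always lies within 4\% of $gs_{13}$.

For a massless lightest neutrino, Eq.~(\ref{bracket}) places $\Gamma/2$ between 0.137 and 0.141 times $\|M\|$ for normal ordering. For inverted ordering it lies between 0.146 and 0.149 times $\|M\|$. These lower bounds, together with result (ii) and the upper bound in Eq.~(\ref{rhobounds}), give the last column of Table~\ref{tab}.

The exact equality between patterns is a property of the operator norm, but the proof also controls the measure used in Ref.~\cite{LMW1}. In a given frame the least root mean square correction is $\epsilon_{\rm RMS}=\sqrt{2(x^2+y^2+z^2)}/3$, which is at least $\sqrt2\,r(v)/3$ for each member $v$. The argument for Eq.~(\ref{lower}), together with Eq.~(\ref{ac}), then gives
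\begin{equation}
\frac{\Gamma}{3\sqrt2}\le\min\epsilon_{\rm RMS}\le1.1\,\frac{\Gamma}{3\sqrt2},
\end{equation}
where the minimum is over all phases and all bimaximal matrices.

\subsection{The Dirac case}

For Dirac neutrinos we follow Ref.~\cite{FP} and consider Hermitian corrections to $H=U\,{\rm diag}(m_i^2)\,U^\dagger$. The off-diagonal length of a column is now exactly $\sigma(v)$, with $m_i$ replaced by $m_i^2$. The components $e_i$ can always be made real, and $\gamma=R$ for both orderings. The proof of Eq.~(\ref{res3}) then applies, with no minimization over phases.

The matrix $H+Vee^\dagger$ is $2E_\nu$ times the propagation Hamiltonian in matter, with $V=2\sqrt2G_FN_eE_\nu$ \cite{MSW}. Negative $V$ gives the eigenvalues for antineutrinos. The smallest correction to $H$, for any pattern with $30^\circ\le\theta_0\le45^\circ$, is therefore exactly half the minimal splitting of the squared masses at the 1--3 MSW resonance.

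\section{Radiative stability of the bound\label{rge}}

A bimaximal ansatz would normally be imposed at a high scale $\Lambda$. Below the seesaw thresholds, one loop running driven by the tau Yukawa coupling gives \cite{RGE}
\begin{equation}
M(\Lambda)\propto ZMZ,\qquad Z={\rm diag}(1,1,1+\epsilon).
\end{equation}
Here $|\epsilon|\simeq Cy_\tau^2\ln(\Lambda/m_Z)/(16\pi^2)$, with $C=3/2$ in the SM and $C=1$ in the MSSM.

Put $\epsilon'=2|\epsilon|+\epsilon^2$, so that $\|ZMZ-M\|\le\epsilon'\|M\|$. The distance to a fixed set changes by no more than the matrix does. The scale invariant ratio $\hat d=d/\|M\|$ therefore obeys
\begin{equation}
\hat d(\Lambda)\ge\frac{\hat d(m_Z)-\epsilon'}{1+\epsilon'} .
\end{equation}
For $\Lambda\le10^{14}$~GeV one has $|\epsilon|\lesssim2\times10^{-3}$, both in the SM and in the MSSM with a ratio of Higgs vacuum expectation values up to 10. With a massless lightest neutrino, the correction at the high scale must then still exceed 13\%, for either ordering and all phases.

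Opposite CP parities are known to suppress the running of the solar angle \cite{FP,RGE,SS}. Equation~(\ref{res1}) shows that this protection does not extend to general complex perturbations. At $\theta_{13}=0$, a change of less than 1\% in the inverted hierarchy matrix can remove the whole QLC shift, whatever the parities.

\section{Conclusions\label{concl}}

We have replaced the perturbative and numerical estimates of the correction to a bimaximal mass matrix by exact minima. For either ordering and any mass scale, the minimum over the Majorana phases is half a level crossing gap. It is identical for all unperturbed solar angles between $30^\circ$ and $45^\circ$. No improvement in the measurement of $\theta_{12}$ within the ranges (\ref{box}) can favor one of the standard patterns by this measure.

For the hierarchical spectra of Ref.~\cite{FP}, the QLC shift adds nothing to the size of the correction required by $\theta_{13}$, at any value of the phases. The three cases considered there have QLC terms that span two orders of magnitude. Their smallest total corrections all lie between 13.7\% and 15.8\% of the largest mass. The size of the necessary correction therefore does not single out the inverted hierarchy with opposite CP parities.

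Two cases remain open. One is a nonzero lightest mass with fixed, nonoptimal phases at the measured $\theta_{13}$. The other is the problem at the measured $\theta_{13}$ with the $\mu$--$\tau$ rotation forbidden. For both we have proved the lower bound $\Gamma/2$, and Eq.~(\ref{frame}) gives the distance in each frame, but we have not minimized over frames.

\begin{thebibliography}{99}
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, NuFit 7.0, arXiv:2612.27390, Table 2 (variant ATM-IC23).
\bibitem{QLC} M.~Raidal, Phys.\ Rev.\ Lett.\ {\bf 93}, 161801 (2004); H.~Minakata and A.~Yu.~Smirnov, Phys.\ Rev.\ D {\bf 70}, 073009 (2004).
\bibitem{BM} F.~Vissani, hep-ph/9708483; V.~Barger, S.~Pakvasa, T.~J.~Weiler and K.~Whisnant, Phys.\ Lett.\ B {\bf 437}, 107 (1998).
\bibitem{FP} J.~Ferrandis and S.~Pakvasa, {\it QLC relation and neutrino mass hierarchy}, Phys.\ Rev.\ D {\bf 71}, 033004 (2005).
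\bibitem{LMW1} J.~Liao, D.~Marfatia and K.~Whisnant, {\it Perturbations to $\mu$--$\tau$ symmetry in neutrino mixing}, arXiv:1205.6860.
\bibitem{LMW2} J.~Liao, D.~Marfatia and K.~Whisnant, {\it Generalized perturbations in neutrino mixing}, arXiv:1506.03013.
\bibitem{DK} C.~Davis and W.~M.~Kahan, SIAM J.\ Numer.\ Anal.\ {\bf 7}, 1 (1970).
\bibitem{sumrule} S.~T.~Petcov, Nucl.\ Phys.\ B {\bf 892}, 400 (2015); D.~Marzocca and A.~Romanino, JHEP {\bf 11}, 159 (2014).
\bibitem{GJ} H.~Georgi and C.~Jarlskog, Phys.\ Lett.\ B {\bf 86}, 297 (1979).
\bibitem{minimal} E.~Andruchow, L.~Mata-Lorenzo, A.~Mendoza, L.~Recht and A.~Varela, Linear Algebra Appl.\ {\bf 430}, 1906 (2009); A.~Klobouk and A.~Varela, {\it Concrete minimal $3\times3$ Hermitian matrices and some general cases}, Demonstr.\ Math.\ {\bf 50}, 330 (2017).
\bibitem{DKW} S.~Parrott, J.\ Funct.\ Anal.\ {\bf 30}, 311 (1978); C.~Davis, W.~M.~Kahan and H.~F.~Weinberger, SIAM J.\ Numer.\ Anal.\ {\bf 19}, 445 (1982).
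\bibitem{BRS} G.~C.~Branco, M.~N.~Rebelo and J.~I.~Silva-Marcos, Phys.\ Rev.\ Lett.\ {\bf 82}, 683 (1999).
\bibitem{Eising} R.~Eising, Syst.\ Control Lett.\ {\bf 4}, 263 (1984).
\bibitem{MSW} L.~Wolfenstein, Phys.\ Rev.\ D {\bf 17}, 2369 (1978); S.~P.~Mikheyev and A.~Yu.~Smirnov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 42}, 913 (1985).
\bibitem{RGE} J.~Ellis and S.~Lola, Phys.\ Lett.\ B {\bf 458}, 310 (1999); S.~Antusch, J.~Kersten, M.~Lindner and M.~Ratz, Nucl.\ Phys.\ B {\bf 674}, 401 (2003).
\bibitem{SS} M.~A.~Schmidt and A.~Yu.~Smirnov, hep-ph/0607232.
\end{thebibliography}
\end{document}
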